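\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\B}{\mathcal{B}}

\title{Kernels and List Colorings of Claw-free Perfect Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stable matchings yield two classical theorems on line graphs of bipartite multigraphs. Kernels of their clique-acyclic super-orientations can be found in polynomial time, and their choice number equals their chromatic number (Galvin's theorem). In this work, we extend both theorems to all claw-free perfect graphs. The first extension answers a question of Pass-Lanneau, Igarashi, and Meunier. The second proves the conjecture of Gravier and Maffray for perfect graphs, where it was known for clique number at most four. Both proofs replace the cobipartite parts of the graph by ordinary agents of a stable marriage instance. They use devices that resemble the monotone separator and the artificial controlling node that make Scarf's algorithm polynomial on arborescence hypergraphs.
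\end{abstract}

\section{Introduction}

Boros and Gurvich~\cite{BG} proved that every clique-acyclic super-orientation of a perfect graph has a kernel, and Aharoni and Holzman~\cite{AH} derived this from Scarf's lemma~\cite{Scarf}. In the line graph of a bipartite multigraph, stable matchings provide the kernels~\cite{Maffray}. This special case has two well-known consequences: a kernel can be computed by the algorithm of Gale and Shapley~\cite{GS}, and the graph can be colored from arbitrary lists whose size is its clique number~\cite{Galvin}. We ask how far these two consequences extend.

Neither extends to all perfect graphs. Cs\'aji~\cite{Csaji} recently showed that finding a kernel is PPAD-hard even when the perfect graph has no clique on four vertices. On the positive side, Chandrasekaran, Faenza, He, and Sethuraman~\cite{CFHS} made Scarf's algorithm polynomial on arborescence hypergraphs, and Chandrasekaran and Kalathur~\cite{CK} gave a polynomial algorithm for stable matching in network hypergraphs. Pass-Lanneau, Igarashi, and Meunier~\cite{PIM} handled chordal graphs and DE graphs. They also handled claw-free perfect graphs when no edge is oriented in both directions, and left the case of super-orientations as an open problem.

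For list coloring, Gravier and Maffray~\cite{GM97,GM98} conjectured that the choice number of a claw-free graph equals its chromatic number. For perfect graphs, this statement is a generalization of Galvin's theorem. It was proved for cobipartite graphs~\cite{GM98}, for perfect line graphs~\cite{PW}, for clique number at most three~\cite{GM04}, and, by Gravier, Maffray, and Pastor~\cite{GMP}, for clique number at most four. To our knowledge, the perfect case has remained open for every larger clique number.

In this paper, we settle both questions for claw-free perfect graphs.

\paragraph{Our Contributions.}
A graph is \emph{claw-free} if no vertex has three pairwise nonadjacent neighbors. A \emph{super-orientation} $D$ of a graph replaces each edge by one or both of the corresponding arcs. A vertex $u$ \emph{absorbs} $v$ if $(v,u)$ is an arc. We call $D$ \emph{clique-acyclic} if every nonempty clique has a vertex that absorbs all its other vertices. A \emph{kernel} is a stable set $K$ such that every vertex outside $K$ is absorbed by a vertex of $K$.

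\begin{theorem}\label{thm:kernel}
Given a clique-acyclic super-orientation of a claw-free perfect graph, a kernel can be computed in polynomial time.
\end{theorem}

For an integer-valued function $f$ on the vertices, a graph is \emph{$f$-choosable} if it has a proper coloring from any lists $L(v)$ with $|L(v)|\ge f(v)$. The \emph{choice number} $\mathrm{ch}(G)$ is the least constant $k$ for which $G$ is $k$-choosable. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number.

\begin{theorem}\label{thm:list}
Every claw-free perfect graph $G$ satisfies $\mathrm{ch}(G)=\chi(G)=\omega(G)$.
\end{theorem}

We make three remarks. First, two of our devices resemble parts of the analysis in~\cite{CFHS}. There, the columns are arranged in ordered blocks, an artificial controlling node is added, and the length of the pivoting path is bounded by a \emph{separator} that only moves to the right. For Theorem~\ref{thm:kernel}, we follow a path of local kernels driven by two such separators. The order in which they pass the vertices becomes the preference list of a new agent. For Theorem~\ref{thm:list}, we add a precolored controlling clique that roots the decomposition of the graph. We do not analyze Scarf's algorithm itself, and Theorem~\ref{thm:list} needs further tools, namely Hall's theorem and the polynomial method.

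Second, like~\cite{PIM} and~\cite{GMP}, we rely on the structure theorems of Chv\'atal and Sbihi~\cite{CS} and of Maffray and Reed~\cite{MR}. The main new steps are the two replacements of a cobipartite part (Lemmas~\ref{lem:framekernel} and~\ref{lem:framelist}) and the treatment of clique cutsets in list coloring (Section~\ref{sec:cut}).

Third, claws cannot be replaced by larger stars in Theorem~\ref{thm:list}. The perfect graph $K_{3,3}$ has no induced $K_{1,4}$ and is not $2$-choosable~\cite{ERT}.

Section~\ref{sec:pre} collects the results that we use. We prove Theorem~\ref{thm:kernel} in Section~\ref{sec:kernel} and Theorem~\ref{thm:list} in Section~\ref{sec:list}. In Section~\ref{sec:neg}, we show that the classical approaches do not suffice for either theorem.

\section{Preliminaries}\label{sec:pre}

We recall facts on kernels in Section~\ref{sec:pre-k} and on graph polynomials in Section~\ref{sec:pre-p}. Section~\ref{sec:pre-s} describes the structure of claw-free perfect graphs.

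We write $[k]=\{1,\dots,k\}$. For a vertex set $S$, we let $N(S)$ be the set of vertices outside $S$ that have a neighbor in $S$, and we let $L(S)=\bigcup_{v\in S}L(v)$. Two disjoint sets are \emph{complete} (resp.\ \emph{anticomplete}) to each other if all (resp.\ none) of the possible edges between them are present. A vertex is \emph{universal} if it is adjacent to all other vertices, and \emph{simplicial} if its neighbors form a clique. A clique $C$ is \emph{simplicial} if $N(v)\setminus C$ is a clique for every $v\in C$. A \emph{clique cutset} is a possibly empty clique whose removal leaves a disconnected graph. A \emph{hole} is an induced cycle of length at least four. A graph is \emph{cobipartite} if its vertex set is the union of two cliques. We identify an induced subgraph with its vertex set.

\subsection{Kernels}\label{sec:pre-k}

Suppose that each node of a bipartite multigraph strictly ranks its edges. A matching $M$ is \emph{stable} if every edge outside $M$ has an end that prefers its $M$-edge. A stable matching exists and can be found in polynomial time~\cite{GS}.

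\begin{theorem}[\cite{BG}]\label{thm:BG}
Every clique-acyclic super-orientation of a perfect graph has a kernel.
\end{theorem}

\begin{theorem}[{\cite[Proposition 1]{PIM}}]\label{thm:PIM}
Let $\mathcal D$ and $\mathcal D_0$ be classes of clique-acyclic super-orientations of perfect graphs, both closed under induced subdigraphs. Suppose that every member of $\mathcal D$ without a clique cutset lies in $\mathcal D_0$. If kernels can be computed in polynomial time in $\mathcal D_0$, then the same holds in $\mathcal D$.
\end{theorem}

\begin{lemma}[Bondy, Boppana, and Siegel; see \cite{Galvin}]\label{lem:BBS}
If every induced subdigraph of a super-orientation of $G$ has a kernel, then $G$ is $(d^++1)$-choosable, where $d^+$ is the out-degree.
\end{lemma}

\subsection{Graph Polynomials}\label{sec:pre-p}

The polynomial of a loopless multigraph $F$ is $P_F=\prod_{uv\in E(F)}(z_u-z_v)$. It is defined up to sign.

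\begin{theorem}[\cite{AT}]\label{thm:AT}
If $\prod_v z_v^{t(v)}$ has a nonzero coefficient in $P_F$, then $F$ is $(t+1)$-choosable.
\end{theorem}

\begin{theorem}[\cite{Lason,Schauz}]\label{thm:formula}
Let $S_v$ be finite nonempty sets of reals, and let $P$ be a polynomial of degree at most $\sum_v(|S_v|-1)$. The coefficient of $\prod_v z_v^{|S_v|-1}$ in $P$ equals
\begin{equation}\label{eq:formula}
\sum_{z\in\prod_v S_v}\frac{P(z)}{\prod_v\prod_{s\in S_v\setminus\{z_v\}}(z_v-s)}.
\end{equation}
\end{theorem}

\subsection{Claw-free Perfect Graphs}\label{sec:pre-s}

\begin{definition}[Peculiar graph, elementary graph]
A graph is \emph{peculiar} if its vertices can be partitioned into nonempty cliques $A_i,B_i,Q_i$, with $i$ taken modulo $3$, as follows. Let $W_i=A_i\cup B_i$. For each $i$, some vertex of $A_i$ is nonadjacent to some vertex of $B_{i+1}$, and all nonadjacent pairs in $W_1\cup W_2\cup W_3$ are of this form. The set $Q_i$ is complete to $W_{i+1}\cup W_{i+2}$ and anticomplete to $W_i\cup Q_{i+1}\cup Q_{i+2}$.

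A graph is \emph{elementary} if its edges can be $2$-colored so that every induced path on three vertices receives both colors.
\end{definition}

A peculiar graph has no stable set of size four, and induced subgraphs of elementary graphs are elementary. An edge $xy$ is \emph{flat} if it lies in no triangle. To \emph{augment} it, replace $x$ and $y$ by cliques $X$ and $Y$ with some edges between them, where $X$ is complete to $N(x)\setminus\{y\}$ and $Y$ is complete to $N(y)\setminus\{x\}$.

\begin{theorem}[\cite{CS,MR}; see also \cite{PIM}]\label{thm:structure}
A claw-free perfect graph without a clique cutset is peculiar or elementary. Every elementary graph arises from the line graph of a bipartite multigraph by augmenting a matching of flat edges, and such a representation can be found in polynomial time.
\end{theorem}

We use this representation in the following form.

\begin{definition}[Frame, hub, soft node]
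A \emph{frame} of $G$ is a bipartite multigraph $\B$ with edge set $V(G)$, whose nodes are divided into \emph{hubs} and \emph{soft nodes}. Every soft node has exactly two distinct neighbors, and both are hubs. Two vertices are adjacent in $G$ if and only if they share a node in $\B$, with one exception: two nonparallel edges at a soft node are allowed to be nonadjacent. We write $\delta(b)$ for the set of edges at node $b$.
\end{definition}

Every elementary graph has a frame. Indeed, if $xy$ is a flat edge of the line graph, then $x$ and $y$ meet in a node of degree two. (If they are parallel, they form a component, which we redraw as a path.) Declare this node soft and replace $x$ and $y$ by the parallel classes $X$ and $Y$. No two soft nodes are adjacent, because the flat edges form a matching.

Since $\B$ is bipartite, every clique of $G$ lies in some $\delta(b)$. For a soft node $b$, we write $b_1,b_2$ for its neighbors and $X\subseteq\delta(b_1)$, $Y\subseteq\delta(b_2)$ for its two parallel classes. By K\H{o}nig's theorem,
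\begin{equation}\label{eq:konig}
\omega(G[X\cup Y])=|X|+|Y|-\nu
\end{equation}
for any disjoint cliques $X,Y$, where $\nu$ is the largest number of disjoint nonadjacent pairs in $X\cup Y$.

\section{Polynomiality of Kernel Computation}\label{sec:kernel}

Let $D$ be a clique-acyclic super-orientation of a perfect graph $G$ with a frame $\B$. For each hub $b$, the set $\delta(b)$ is a clique. By repeatedly removing a vertex that absorbs the rest, we rank $\delta(b)$ so that every vertex absorbs all worse ones. We take this ranking as the preference list of $b$. In Section~\ref{sec:sep} we construct preferences for the soft nodes, and in Section~\ref{sec:kproof} we turn a stable matching into a kernel.

\subsection{Separators}\label{sec:sep}

Fix a soft node $b$. List the blocks $X=(x_1,\dots,x_p)$ and $Y=(y_1,\dots,y_q)$ from best to worst according to $b_1$ and $b_2$, respectively. Let $K(s,t)$ be a kernel of the subdigraph induced by $\{x_1,\dots,x_s,y_1,\dots,y_t\}$. It exists by Theorem~\ref{thm:BG}. It has one or two vertices, so it can be found by enumeration.

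Start with the \emph{separators} $s=t=1$. While $s\le p$, $t\le q$, and $|K(s,t)|=1$, do the following:
\begin{itemize}
\item if $K(s,t)\subseteq Y$, \emph{reject} $x_s$ and increase $s$ by one;
\item if $K(s,t)\subseteq X$, \emph{reject} $y_t$ and increase $t$ by one.
\end{itemize}
This path resembles a cumulative offer process~\cite{HM}. The kernels along it need not be related to each other, but the separators only move right, so it has at most $p+q$ steps. Let it end at $(s^*,t^*)$. We call $x_{s^*}$ and $y_{t^*}$ \emph{final}, when they exist.

Modify $\B$ at $b$ as follows.
\begin{enumerate}
\item Delete all $x_s$ with $s>s^*$ and all $y_t$ with $t>t^*$.
\item For each final edge $e$, move its end $b$ to a new node $u_e$. Add another new node $v_e$ and the edges $u_ev_e$ and $v_eb$. Node $u_e$ ranks $e$ first, and node $v_e$ ranks $u_ev_e$ first.
\item Node $b$ ranks the edges $v_eb$ first, in any order. It ranks the rejected edges below them, preferring those that were rejected later.
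\end{enumerate}
Doing this at every soft node gives a bipartite multigraph $\B'$ with strict preferences.

\subsection{Proof of Theorem~\ref{thm:kernel}}\label{sec:kproof}

\begin{lemma}\label{lem:framekernel}
A kernel of $D$ can be computed in polynomial time from any stable matching $M$ of $\B'$.
\end{lemma}

\begin{proof}
Fix a soft node $b$ and let $M_b=M\cap(X\cup Y)$. Call an edge of $X\cup Y$ \emph{desired} if its hub is unmatched or strictly prefers it to its $M$-edge. A final edge $e$ is the first choice of $u_e$, so it is not desired. Hence the desired edges form initial segments of $X$ and $Y$, and all of them are rejected edges.

We construct a stable set $K_b\subseteq X\cup Y$ with two properties.
\begin{enumerate}
\item[(a)] $K_b$ meets the same blocks as $M_b$, and in each such block its vertex is at least as good for the hub as the vertex of $M_b$.
\item[(b)] Every desired edge lies in $K_b$ or is absorbed by $K_b$.
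\end{enumerate}

Suppose that $M_b=\emptyset$. Stability forces $u_ev_e\in M$ for each final edge $e$, so $b$ is unmatched. Hence no edge is desired, and we take $K_b=\emptyset$.

Suppose that $|M_b|=2$. Then $M_b$ contains a final edge $e$, so $v_e$ is not matched to $u_e$. By stability at $v_eb$, node $b$ is matched by one of its new edges. Therefore both edges of $M_b$ are final. It follows that $|K(s^*,t^*)|=2$, and we take $K_b=K(s^*,t^*)$.

Finally, suppose by symmetry that $M_b=\{y_j\}$. Let $x_1,\dots,x_s$ be the desired edges of $X$. If $s=0$, take $K_b=\{y_1\}$. Otherwise, let $(s,t)$ be the position at which $x_s$ was rejected. We claim that $t\le j$. This is clear if $y_j$ is final. If $y_j$ is a rejected edge, then stability at $x_s$ shows that $b$ prefers $y_j$, so $y_j$ was rejected after $x_s$, and again $t\le j$. Take $K_b=K(s,t)$. It is a single vertex among $y_1,\dots,y_t$. It absorbs $x_1,\dots,x_s$ and the other vertices among $y_1,\dots,y_t$, and it absorbs the rest of $Y$ by the ranking at $b_2$.

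Let $K$ consist of the sets $K_b$ and the edges of $M$ that join two hubs. By (a), $K$ is stable, and every hub matched by $M$ has a $K$-edge at least as good as its $M$-edge. Let $e\in V(G)\setminus K$. If $e$ is desired, then it is absorbed by (b). Otherwise some hub of $e$ has an $M$-edge at least as good as $e$; when $e$ joins two hubs, this is the stability of $M$. The $K$-edge of that hub absorbs $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $\mathcal D_0$ consist of the clique-acyclic super-orientations of perfect graphs that are elementary or have no stable set of size four. In $\mathcal D_0$, first test all sets of at most three vertices. If none is a kernel, then the graph is elementary by Theorem~\ref{thm:BG}, and we apply Lemma~\ref{lem:framekernel}. The result now follows from Theorems~\ref{thm:PIM} and~\ref{thm:structure}.
\end{proof}

\section{Choosability of Claw-free Perfect Graphs}\label{sec:list}

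In Section~\ref{sec:control}, we strengthen Theorem~\ref{thm:list} so that it can be proved by induction. Sections~\ref{sec:frames} and~\ref{sec:rigid} treat the basic graphs, Section~\ref{sec:cut} treats clique cutsets, and Section~\ref{sec:lproof} combines the cases. We fix a positive integer $k$ throughout.

\subsection{Controlling Clique}\label{sec:control}

\begin{definition}[Instance]
An \emph{instance} $(G,Z)$ consists of a graph $G$ with $\omega(G)\le k$ and a possibly empty \emph{controlling clique} $Z$, whose vertices are simplicial and have the same closed neighborhood. The vertices of $Z$ are precolored with distinct colors, and every other vertex $v$ has a list $L(v)$ of $k$ colors. The instance is \emph{solvable} if the precoloring extends to a proper coloring from the lists.
\end{definition}

\begin{theorem}\label{thm:rooted}
Every instance $(G,Z)$ with $G$ claw-free and perfect is solvable.
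\end{theorem}

Theorem~\ref{thm:list} is the case $Z=\emptyset$ and $k=\omega(G)$.

A \emph{clique join} is a partition of $V(G)$ into nonempty sets $V_1,V_2$, with cliques $C_1\subseteq V_1$ and $C_2\subseteq V_2$, such that the edges between $V_1$ and $V_2$ are exactly the pairs in $C_1\times C_2$. An instance is \emph{irreducible} if $G$ is connected and has no clique join with $Z\subsetneq V_1$.

\begin{lemma}\label{lem:irreducible}
A counterexample to Theorem~\ref{thm:rooted} that minimizes $|V(G)|+|V(G)\setminus Z|$ is irreducible.
\end{lemma}

\begin{proof}
Given a clique join with $Z\subsetneq V_1$, solve the instance $(G[V_1],Z)$. Then solve $(G[V_2\cup C_1],C_1)$ with the colors just given to $C_1$. Both instances are smaller, and the two colorings combine.

Suppose that $G$ is disconnected. If $Z$ is a component, delete it. Otherwise, a component containing $Z$ is the side $V_1$ of a clique join with $C_1=C_2=\emptyset$.
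\end{proof}

\subsection{Graphs with a Frame}\label{sec:frames}

The first lemma adapts the argument of Erd\H{o}s, Rubin, and Taylor~\cite{ERT} for complete multipartite graphs with parts of size two.

\begin{lemma}\label{lem:surplus}
Let a graph consist of $\mu$ disjoint nonadjacent pairs $(x_i,y_i)$ and a set $R_0$ of $\alpha+\beta$ other vertices. Suppose that lists $L'$ satisfy $|L'(x_i)|\ge\alpha+\mu$ and $|L'(y_i)|\ge\beta+\mu$ for all $i$, and that
\begin{equation}\label{eq:surplus}
|L'(R)|\ge |R|+\mu\qquad\text{for every nonempty }R\subseteq R_0 .
\end{equation}
Then the graph can be colored from $L'$.
\end{lemma}

\begin{proof}
If $x_i$ and $y_i$ have a common color, give it to both, delete it from all lists, and apply induction on $\mu$. Otherwise, we verify Hall's condition for coloring all vertices differently. A set that contains a whole pair sees at least $\alpha+\beta+2\mu$ colors, which is the total number of vertices. Any other nonempty set has at most $\mu$ vertices outside $R_0$. It sees enough colors by~\eqref{eq:surplus} if it meets $R_0$, and by the size of a single list if it does not.
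\end{proof}

We now show that one ordinary node with suitable lists enforces all the inequalities~\eqref{eq:surplus}.

\begin{lemma}\label{lem:framelist}
Let $(G,Z)$ be an instance in which $G$ has a frame $\B$. Suppose that $Z$ is empty, or that $Z=\delta(z_0)$ for a hub $z_0$ whose only neighbor is a hub $b_0$. Then $(G,Z)$ is solvable.
\end{lemma}

\begin{proof}
We use induction on the number of soft nodes.

Without soft nodes, the proof is Galvin's. By K\H{o}nig's theorem, $\B$ has a proper edge coloring $c$ with colors $[k]$, and we may assume that $c(Z)=[|Z|]$. Let the nodes on the side of $b_0$ (on either side, if $Z$ is empty) prefer smaller values of $c$, and let the other nodes prefer larger values. In $G-Z$, draw an arc from $e$ to $f$ whenever a common node prefers $f$. Stable matchings give kernels in all induced subdigraphs. The out-degree of $e$ is at most $(c(e)-1)+(k-c(e))=k-1$, and it is at most $k-1-|Z|$ if $e\in\delta(b_0)$. Remove the colors of $Z$ from the lists at $b_0$ and apply Lemma~\ref{lem:BBS}.

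Now let $b$ be a soft node. If $|X|+|Y|\le k$, declare $b$ a hub. This only adds edges to $G$ and keeps $\omega\le k$, so induction applies.

Otherwise, let $\mu=|X|+|Y|-k$. By~\eqref{eq:konig}, there are $\mu$ disjoint nonadjacent pairs $(x_i,y_i)\in X\times Y$. Let $X^\circ$ and $Y^\circ$ be the sets of their ends. Put $X_1=X\setminus X^\circ$, $Y_1=Y\setminus Y^\circ$, $\alpha=|X_1|$, and $\beta=|Y_1|$. Then $k=\alpha+\beta+\mu$. For nonempty $S\subseteq X_1$ and $T\subseteq Y_1$, define
\[
\sigma(S)=|L(S)|-|S|-\beta-\mu,\qquad \sigma(T)=|L(T)|-|T|-\alpha-\mu .
\]
If $\alpha,\beta\ge1$, let $S^*$ minimize $\sigma$ over all these sets. By symmetry, assume that $S^*\subseteq X_1$, and choose $x^*\in S^*$.

Build a new instance by deleting $Y^\circ$ and declaring $b$ a hub. If $\alpha,\beta\ge1$, also give every vertex of $X^\circ$ the list $L(x^*)$. Node $b$ now has degree $k$, so by induction the new instance has a solution $\varphi$. We keep $\varphi$ outside $X\cup Y$ and recolor $X\cup Y$.

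Let $L'(v)$ be the original list of $v\in X\cup Y$ without the colors of its neighbors outside $X\cup Y$. All lists in $X$ lose the colors of $\delta(b_1)\setminus X$, of which there are at most $k-|X|=\beta$. Similarly, all lists in $Y$ lose one set of at most $\alpha$ colors. Hence $|L'(x)|\ge\alpha+\mu$ on $X$ and $|L'(y)|\ge\beta+\mu$ on $Y$. By Lemma~\ref{lem:surplus}, it remains to prove~\eqref{eq:surplus} for $R_0=X_1\cup Y_1$.

Suppose that $R=S\cup T$ violates~\eqref{eq:surplus}, where $S\subseteq X_1$ and $T\subseteq Y_1$. The list sizes show that neither $S$ nor $T$ is empty. In particular, $S^*$ is defined. We have
\[
|L(T)|-\alpha\le |L'(R)|<|S|+|T|+\mu,
\]
which gives $\sigma(T)<|S|$. Since $|L(S^*)|\ge k$, we obtain
\[
|S|>\sigma(T)\ge\sigma(S^*)\ge\alpha-|S^*| .
\]
Thus $S$ meets $S^*$. The inequality $\sigma(S^*)\le\sigma(S\cap S^*)$ now gives
\[
|L'(S^*)\setminus L'(S)|\le|L(S^*)|-|L(S\cap S^*)|\le|S^*\setminus S| .
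\]
Therefore $R\cup S^*$ also violates~\eqref{eq:surplus}. However, $\varphi$ gives distinct colors to the $|R\cup S^*|+\mu$ vertices of $R\cup S^*\cup X^\circ$. All these colors lie in $L'(R\cup S^*)$, because $x^*\in S^*$. This is a contradiction.
\end{proof}

The next lemma lets us attach the controlling clique to a frame.

\begin{lemma}\label{lem:attach}
Let $H$ be a graph that has a frame, has no clique cutset, and is not cobipartite. For every nonempty simplicial clique $C$, some frame of $H$ has a hub $b$ with $\delta(b)=C$.
\end{lemma}

\begin{proof}
The graph $H$ has no simplicial vertex, since its neighborhood would be a clique cutset. Delete the isolated nodes of the frame.

Every hub $b$ has at least two neighbors. Indeed, suppose that $b'$ is its only neighbor. If $b'$ is a hub, then the edges at $b$ are simplicial. If $b'$ is soft with other neighbor $b''$, then the clique $\delta(b'')$ separates $\delta(b)$ from all remaining vertices. So $H=\delta(b)\cup\delta(b'')$ is cobipartite.

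Suppose that $C\subseteq\delta(b)$ for a hub $b$, and let $e\in C$. As $e$ is not simplicial, it has a neighbor $f\notin\delta(b)$. The edge $f$ is nonadjacent to every edge at $b$ that is not parallel to $e$. Since $C$ is simplicial, all those edges lie in $C$. There are at least two parallel classes at $b$, so $C=\delta(b)$.

Otherwise, $C\subseteq\delta(b)$ for a soft node $b$, and $C$ meets both $X$ and $Y$. The set $\delta(b_1)\setminus X$ is nonempty, disjoint from $C$, complete to $X$, and anticomplete to $Y$. Hence $C\cap X$ is anticomplete to $Y\setminus C$. Likewise, $C\cap Y$ is anticomplete to $X\setminus C$. We may therefore move the edges of $C$ from $b$ to a new hub. If $b$ is left with fewer than two neighbors, we declare it a hub.
\end{proof}

\subsection{Cobipartite and Peculiar Graphs}\label{sec:rigid}

We embed these graphs in multigraphs whose colorings all contribute the same term to~\eqref{eq:formula}. Related arguments appear in~\cite{AMS,EG}.

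\begin{lemma}\label{lem:rigid}
Let $F$ be a loopless multigraph with sets $I_v\subseteq[k]$. Let $c$ be a proper coloring with $c(v)\in I_v$ and with classes $V_1,\dots,V_k$. Suppose the following.
\begin{enumerate}
\item[(i)] For $i\ne j$, the number of edges between $V_i$ and $V_j$ is
\[
|\{v\in V_i:j\in I_v\}|+|\{v\in V_j:i\in I_v\}|.
\]
\item[(ii)] Every proper coloring from the sets $I_v$ has the form $\pi\circ c\circ\theta$. Here $\pi$ is a permutation of $[k]$ that preserves each $I_v$, and $\theta$ is a permutation of the vertices that preserves $P_F$ and satisfies $I_{\theta(v)}=I_v$.
\end{enumerate}
Then $F$ is $f$-choosable for $f(v)=|I_v|$.
\end{lemma}

\begin{proof}
Summing (i) gives $|E(F)|=\sum_v(|I_v|-1)$. Take distinct reals $s_1,\dots,s_k$ and apply Theorem~\ref{thm:formula} with $S_v=\{s_i:i\in I_v\}$. Only proper colorings contribute.

By (i), each difference $s_i-s_j$ occurs equally often, up to sign, in the numerator and the denominator of the term of $c$. This term is therefore a constant $\pm1$ that does not depend on $s_1,\dots,s_k$. Applying $\pi$ only permutes the $s_i$ in this expression, and applying $\theta$ does not change it. By (ii), all terms are equal. The sum is nonzero, and Theorem~\ref{thm:AT} applies.
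\end{proof}

\begin{lemma}\label{lem:cobip}
Let $H$ be cobipartite with $\omega(H)\le k$, and let $C$ be a possibly empty simplicial clique. Then $H$ is $f$-choosable, where $f=|C|$ on $C$ and $f=k$ elsewhere.
\end{lemma}

\begin{proof}
Let $r=|C|$. As $H$ is perfect, it has a $k$-coloring $c$ with $c(C)=[r]$. Add isolated vertices until every class has exactly two vertices. For each $a\in C$ and each $j>r$, the class $V_j$ contains a non-neighbor $v(a,j)$ of $a$, because $C$ is simplicial. Let $F\supseteq H$ join all pairs from different classes except the pairs $\{a,v(a,j)\}$. Put $I_v=[r]$ on $C$ and $I_v=[k]$ elsewhere.

Both quantities in (i) equal $3$ when exactly one of $i,j$ is at most $r$, and they equal $4$ otherwise.

For (ii), note that the non-neighbors in $F$ of any $a\in C$ form a clique, and that $F-C$ is complete multipartite with parts of size at most two. So every stable set has size at most two, and every $k$-coloring has only classes of size two. In a coloring from the sets $I_v$, the clique $C$ uses all the colors of $[r]$. The remaining colors must be used on the nonadjacent pairs of $F-C$, which are $V_{r+1},\dots,V_k$. Each $a\in C$ is then paired as in $c$. Thus (ii) holds with $\theta$ the identity.
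\end{proof}

\begin{lemma}\label{lem:peculiar}
A peculiar graph $H$ has no nonempty simplicial clique. If $\chi(H)\le k$, then $H$ is $k$-choosable.
\end{lemma}

\begin{proof}
Let $C$ be a nonempty simplicial clique. A vertex of $W_i$ is complete to the anticomplete sets $Q_{i+1}$ and $Q_{i+2}$, so $C$ meets some $Q_j$, say $Q_1$. Then $C$ misses $Q_2\cup Q_3$. It meets $W_2\cup W_3$, which is complete to $Q_1$ and is not a clique. A vertex of $C\cap W_2$ is complete to $Q_3$, so all its neighbors in $W_3$ lie in $C$. The same holds with $2$ and $3$ exchanged. The edges between $W_2$ and $W_3$ form a connected graph, since $B_2$ is complete to $W_3$ and $A_3$ is complete to $W_2$. Hence $C\supseteq W_2\cup W_3$, a contradiction.

Now take a $k$-coloring $c$. By adding new vertices to the sets $Q_i$, we may assume that every class has one of three forms:
\begin{itemize}
\item a \emph{triple}, with one vertex in each $Q_i$;
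\item an \emph{$i$-pair}, with one vertex in $Q_i$ and one in $W_i$;
\item a \emph{core pair} $\{a,b\}$, with $a\in A_i$ and $b\in B_{i+1}$ for some $i$.
\end{itemize}
Let $R_i$ be the set of vertices of $W_i$ that lie in $i$-pairs. Add all missing edges inside $W_1\cup W_2\cup W_3$ except the core pairs. Then obtain $F$ by doubling the following edges, for each $i$:
\begin{itemize}
\item the edges inside $Q_i$, the edges inside $R_i$, and the edges between $R_i$ and $Q_{i+1}$;
\item for each core pair with $a\in A_i$ and $b\in B_{i+1}$, the edges between $b$ and $Q_i$, and the edges between $a$ and $R_{i+1}$.
\end{itemize}
Put $I_v=[k]$ for all $v$. Condition (i) asks for $|V_i|+|V_j|$ edges between any two classes. The counts are as follows.
\begin{center}
\begin{tabular}{lll}
Classes & Edges in $F$ & Total\\ \hline
two triples & $2+2+2$ & $6$\\
triple, $i$-pair $\{q,r\}$ & $2$ at $q$, and $2+1$ at $r$ & $5$\\
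triple, core pair $\{a,b\}$ & $1+1$ at $a$, and $2+1$ at $b$ & $5$\\
two $i$-pairs & $2$ inside $Q_i$, and $2$ inside $R_i$ & $4$\\
$i$-pair $\{q,r\}$, $(i+1)$-pair & $1$ at $q$, and $2+1$ at $r$ & $4$\\
two core pairs & $1+1+1+1$ & $4$
\end{tabular}
\end{center}
It remains to consider a core pair with $a\in A_i$ and a $j$-pair $\{q,r\}$, where $q\in Q_j$. The numbers of edges at $q$ and at $r$ are $(2,2)$, $(1,3)$, and $(2,2)$ for $j=i$, $i+1$, and $i+2$, respectively. So (i) holds.

For (ii), give weight $1/3$ to the vertices of each $Q_i$, weight $2/3$ to those of each $R_i$, and weight $1/2$ to all others. The total weight is $k$. Every stable set of $F$ has weight at most $1$. Equality holds only for a set with one vertex in each $Q_i$, for a vertex of $Q_i$ together with a vertex of $R_i$, and for a core pair of $c$. Hence every $k$-coloring arises from $c$ by renaming colors and permuting vertices within the sets $Q_i$. These permutations preserve $P_F$: the factors inside $Q_i$ are squared, and all vertices of $Q_i$ have the same multiplicities to the outside. Lemma~\ref{lem:rigid} completes the proof.
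\end{proof}

\subsection{Clique Cutsets}\label{sec:cut}

We show that in an irreducible instance, either one piece of the graph contains all vertices outside $Z$, or all holes are confined to disjoint homogeneous pairs of cliques. Here, a pair $(X,Y)$ of disjoint cliques is \emph{homogeneous} if every other vertex is complete or anticomplete to $X$, and is complete or anticomplete to $Y$.

\begin{definition}[Brick]
A \emph{brick} of $G$ is a non-complete induced subgraph $H$ without a clique cutset, such that $N(\Gamma)$ is a clique for every component $\Gamma$ of $G-H$.
\end{definition}

A brick has no simplicial vertex. In particular, it is disjoint from $Z$.

\begin{lemma}\label{lem:bricks}
Every hole of $G$ lies in a brick. If $H$ and $H'$ are distinct bricks, then $H'\subseteq\Gamma\cup N(\Gamma)$ for some component $\Gamma$ of $G-H$.
\end{lemma}

\begin{proof}
Start with $H=G$. While $H$ has a clique cutset $Q$, the given hole lies in $Q\cup\Gamma_0$ for a component $\Gamma_0$ of $H-Q$, and we replace $H$ by $Q\cup\Gamma_0$. No old component of $G-H$ has neighbors both in $\Gamma_0$ and in the discarded part. So every new component is an old one or has all its neighbors in $Q$. The process therefore ends at a brick.

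If $H'$ meets a component $\Gamma$ of $G-H$, then $H'\subseteq\Gamma\cup N(\Gamma)$, since $H'$ has no clique cutset. Otherwise $H'\subsetneq H$. Exchanging the roles then gives $H\subseteq\Gamma'\cup N(\Gamma')$ for a component $\Gamma'$ of $G-H'$. This puts $H'$ inside the clique $N(\Gamma')$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $(G,Z)$ be irreducible with $G$ claw-free, and suppose that $G-Z$ is not a brick. Then every brick $H$ is the disjoint union of its set $U_H$ of universal vertices and two nonempty cliques $X_H,Y_H$ such that:
\begin{enumerate}
\item[(i)] $N(\Gamma)\setminus U_H\in\{\emptyset,X_H,Y_H\}$ for every component $\Gamma$ of $G-H$;
\item[(ii)] the pair $(X_H,Y_H)$ is homogeneous in $G$;
\item[(iii)] the sets $X_H\cup Y_H$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $H$ and write $U=U_H$. Let $\Gamma$ be a component of $G-H$, and let $C=N(\Gamma)$. Every $c\in C$ has a neighbor in $\Gamma$. It also has a neighbor in $H-C$, as it is not simplicial in $H$. Since $G$ is claw-free, the neighbors of $c$ in $\Gamma$ form a clique, and so do its neighbors in $H-C$. Call $d\in\Gamma$ \emph{mixed} if it has both a neighbor and a non-neighbor in $C$.

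\smallskip
\noindent\emph{Step 1: if $d$ is mixed, then $H-C$ is a clique and the non-neighbors of $d$ in $C$ lie in $U$.}
Let $C'=C\cap N(d)$ and $C''=C\setminus C'$. Let $R$ be the set of vertices of $H-C$ with a neighbor in $C'$. If $c'\in C'$ is adjacent to $h\in R$ and $c''\in C''$, then $h$ is adjacent to $c''$. Otherwise $d,c'',h$ would form a claw at $c'$. So $R$ is complete to $C''$, and hence $R$ is a clique. The clique $C''\cup R$ separates $C'$ from $H-(C\cup R)$. Thus $H=C\cup R$ and $C''\subseteq U$.

\smallskip
\noindent\emph{Step 2: the cliques $X$ and $Y$.}
If $\Gamma$ has no mixed vertex, then $\Gamma$ and its complement form a clique join. The clique $Z$ is contained in $\Gamma$ or disjoint from it, so irreducibility forces $\Gamma=Z$. Since $H\ne G-Z$, some component $\Gamma_1$ has a mixed vertex $d_1$. Let $m\in N(\Gamma_1)\cap U$ be a non-neighbor of $d_1$. Define
\[
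X=N(\Gamma_1)\setminus U,\qquad Y=H\setminus(X\cup U).
\]
Both sets are cliques by Step 1. Every vertex of $X$ has a non-neighbor in $Y$, because it is not universal. It also has a neighbor in $Y$, because it is not simplicial. The same holds with $X$ and $Y$ exchanged. Both sets are nonempty, since $H$ is not complete.

\smallskip
\noindent\emph{Step 3: proof of (i) and (ii).}
Let $\Gamma\ne\Gamma_1$. Suppose that $d\in\Gamma$ is adjacent to $v\in X$. By Step 1, $d_1$ is adjacent to $v$. The vertices $d_1,d,m$ do not form a claw at $v$, so $d$ is adjacent to $m$. Let $d'\in\Gamma_1$ be a neighbor of $m$, and let $y\in Y$ be a non-neighbor of $v$. Then $y$ lies in neither $N(\Gamma)$ nor $N(\Gamma_1)$, so $d',d,y$ form a claw at $m$. This contradiction shows that $N(\Gamma)\cap X=\emptyset$.

Next, suppose that $Y'=N(\Gamma)\cap Y$ and $Y''=Y\setminus Y'$ are both nonempty. Let $X'$ be the set of vertices of $X$ with a neighbor in $Y'$. The neighbors in $H-N(\Gamma)$ of each vertex of $Y'$ form a clique, so $X'$ is complete to $Y''$. The clique $X'\cup Y''\cup U$ separates $Y'$ from $X\setminus X'$. Hence $X'=X$ and $Y''\subseteq U$, a contradiction. This proves (i).

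By Step 1, every vertex of a component $\Gamma$ that has a neighbor in $H$ is complete to $N(\Gamma)\setminus U$. Together with (i), this proves (ii).

\smallskip
\noindent\emph{Step 4: proof of (iii).}
Suppose that the pairs of distinct bricks $H,H'$ share a vertex $v$. Statements (i) and (ii) are symmetric in the two cliques, so we may assume that $v\in X_H\cap X_{H'}$. By Lemma~\ref{lem:bricks}, $H'\subseteq\Gamma\cup N(\Gamma)$ for a component $\Gamma$ of $G-H$. Since $v\in N(\Gamma)$, we have $N(\Gamma)\subseteq X_H\cup U_H$. So $Y_H$ is disjoint from $H'$ and anticomplete to $\Gamma$.

Let $y_1,y_2\in Y_H$ be a neighbor and a non-neighbor of $v$. By (ii) for $H'$, the vertex $y_1$ is complete to $X_{H'}$, so $X_{H'}$ misses $\Gamma$. Likewise $y_2$ is anticomplete to $X_{H'}$, so $X_{H'}$ misses $U_H$. Thus $X_{H'}\subseteq X_H$, and by symmetry $X_{H'}=X_H$. Now $y_1$ is complete to $X_H$, so it is universal in $H$. This is a contradiction.
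\end{proof}

We remove these homogeneous pairs from the graph polynomial by means of Cauchy's determinant.

\begin{lemma}\label{lem:cauchy}
An instance that satisfies the hypotheses of Lemma~\ref{lem:pairs} is solvable.
\end{lemma}

\begin{proof}
For each brick $H$, choose a maximum family of disjoint nonadjacent pairs $(x_i,y_i)\in X_H\times Y_H$. Let $X_H^\circ$ and $Y_H^\circ$ be the sets of their ends. Obtain $G^+$ from $G$ by adding, for every $H$, all missing edges between $X_H$ and $Y_H$ other than the chosen pairs. Obtain $G^-$ from $G^+$ by deleting, for every $H$, all edges between $X_H^\circ$ and $Y_H^\circ$.

We have $\omega(G^+)\le k$. To see this, add the edges one brick at a time. The pairs stay homogeneous because they are disjoint. If a new clique meets both $X_H$ and $Y_H$, then its other vertices are complete to $X_H\cup Y_H$. By~\eqref{eq:konig}, the clique number of $X_H\cup Y_H$ has not changed, so the new clique is no larger than an old one.

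Next, $G^-$ is chordal. Suppose that it has a hole $J$. Then $J$ meets both $X_H$ and $Y_H$ for some brick $H$. Otherwise $J$ would be a hole of $G$. It would then lie in a brick and avoid the universal vertices of that brick, so it would meet both of its cliques after all.

Consider a change made for another brick $H'$. By Lemma~\ref{lem:bricks}, it takes place inside $\Gamma\cup N(\Gamma)$ for a component $\Gamma$ of $G-H$. It does not have both ends in $H$, since $H\cap H'$ misses $X_{H'}$ or $Y_{H'}$ by Lemmas~\ref{lem:bricks} and~\ref{lem:pairs}(i). Consequently, in $G^-$ each set $N(\Gamma)$ is still a clique that separates $\Gamma$ from the rest. As $N(\Gamma)$ misses $X_H$ or $Y_H$, we get $J\subseteq H$. But $G^-[H]$ consists of two anticomplete cliques together with universal vertices, and so it has no hole.

Partition $V(G)\setminus Z$ into \emph{classes}: the sets $X_H^\circ$, the sets $Y_H^\circ$, and singletons. The vertices of a class have the same closed neighborhood in $G^-$. A chordal graph has a vertex ordering that starts with any prescribed clique and in which the earlier neighbors of each vertex form a clique. Apply this to $Z$ together with one representative of each class. We obtain an order of the classes, with $Z$ placed before all of them.

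For $v$ in a class $K$, let $n(v)$ be the number of its $G^-$-neighbors in earlier classes, and put $t(v)=n(v)+|K|-1$. These neighbors, together with $K$ and $N(v)\cap Z$, form a clique. Hence
\[
t(v)+1\le k-|N(v)\cap Z| .
\]
By Theorem~\ref{thm:AT}, it suffices to show that $z^t=\prod_v z_v^{t(v)}$ has a nonzero coefficient in $P_{G^+-Z}$.

Let $\Delta(K)$ be the Vandermonde product on the variables of $K$. Let $P_0$ be the product of $z_v-z_u$ over the edges of $G^--Z$ with $u$ in an earlier class than $v$. Then
\[
P_{G^+-Z}=\pm P_0\prod_H\Big(\Delta(X_H^\circ)\,\Delta(Y_H^\circ)\prod_{i\ne j}(z_{x_i}-z_{y_j})\Big).
\]
Both $P_0$ and $z^t$ are invariant under permutations within classes. So we may average over the permutations of each $X_H^\circ$ without changing the coefficient of $z^t$. A permutation $\pi$ multiplies $\Delta(X_H^\circ)$ by its sign, and Cauchy's determinant gives
\[
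\sum_{\pi}\operatorname{sgn}(\pi)\prod_{i\ne j}(z_{x_{\pi(i)}}-z_{y_j})
=\det\Big[\frac1{z_{x_i}-z_{y_j}}\Big]\prod_{i,j}(z_{x_i}-z_{y_j})
=\pm\Delta(X_H^\circ)\,\Delta(Y_H^\circ).
\]
The average is therefore a nonzero multiple of $P_0\prod_K\Delta(K)^2$.

For the last class $K$, the factors that involve $K$ have total degree $\sum_{v\in K}t(v)$. To produce $z^t$, every factor $z_v-z_u$ of $P_0$ with $v\in K$ must contribute $z_v$. Then $\Delta(K)^2$ must contribute $\prod_{v\in K}z_v^{|K|-1}$, whose coefficient is $\pm|K|!$. Repeating this for the earlier classes shows that the coefficient of $z^t$ in $P_0\prod_K\Delta(K)^2$ is $\pm\prod_K|K|!\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:list}}\label{sec:lproof}

\begin{proof}[Proof of Theorems~\ref{thm:rooted} and~\ref{thm:list}]
Let $(G,Z)$ be a minimal counterexample to Theorem~\ref{thm:rooted}. It is irreducible by Lemma~\ref{lem:irreducible}, so $H=G-Z$ is a brick by Lemma~\ref{lem:cauchy}. Let $C=N(Z)$. This clique is nonempty if and only if $Z$ is nonempty. It is simplicial in $H$ because $G$ is claw-free. Moreover, $|C|+|Z|\le k$. By Theorem~\ref{thm:structure}, one of three cases occurs.

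If $H$ is peculiar, then Lemma~\ref{lem:peculiar} shows that $Z=\emptyset$ and that $H$ is $k$-choosable.

If $H$ is cobipartite, remove the colors of $Z$ from the lists on $C$. At least $|C|$ colors remain in each of these lists, so Lemma~\ref{lem:cobip} applies.

Otherwise, $H$ has a frame and is not cobipartite. If $Z\ne\emptyset$, use Lemma~\ref{lem:attach} to choose a frame with a hub $b_0$ such that $\delta(b_0)=C$, and add $Z$ as parallel edges from $b_0$ to a new hub. In either case we have a frame of $G$ to which Lemma~\ref{lem:framelist} applies.

In all three cases the instance is solvable, a contradiction. This proves Theorem~\ref{thm:rooted}. Taking $Z=\emptyset$ gives $\mathrm{ch}(G)\le\omega(G)$, and $\omega(G)\le\chi(G)\le\mathrm{ch}(G)$ holds in every graph.
\end{proof}

\section{Limits of the Classical Approaches}\label{sec:neg}

One might try to deduce Theorem~\ref{thm:kernel} from the result of~\cite{PIM} on orientations, by dropping one arc from every opposite pair. This can destroy clique-acyclicity.

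\begin{example}
Take the vertices $u,v,a,b$, with both arcs between $u$ and $v$, and with the directed cycle $u\to a\to v\to b\to u$. The underlying graph is claw-free and perfect. The digraph is clique-acyclic, since $v$ absorbs $u$ and $a$, while $u$ absorbs $v$ and $b$. Deleting either arc between $u$ and $v$ creates a triangle in which no vertex absorbs the other two.
\end{example}

One might also try to prove Theorem~\ref{thm:list} by applying Lemma~\ref{lem:BBS} to $G$ itself. The required super-orientation need not exist.

\begin{example}
The graph $K_{2,2,2}$ is claw-free and perfect, with clique number $3$. It has $6$ vertices, $12$ edges, and $8$ triangles. In a super-orientation with all out-degrees at most $2$, every edge carries exactly one arc. If the super-orientation is clique-acyclic, then every triangle has a source. But each vertex is the source of at most one triangle, and $6<8$.
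\end{example}

\section{Conclusions and Future Work}

We extended the theorems of Gale and Shapley and of Galvin from line graphs of bipartite multigraphs to all claw-free perfect graphs. Three questions remain. First, our list coloring proof is algorithmic for graphs with a frame, but it uses the polynomial method elsewhere. Can the coloring always be found in polynomial time? Second, Lemma~\ref{lem:framelist} inspects the whole lists in advance. Does Theorem~\ref{thm:list} also hold for online list coloring, as Galvin's theorem does? Third, Theorem~\ref{thm:kernel} finds a kernel through a reduction. Does Scarf's algorithm itself have a polynomial implementation on these graphs?

\end{document}
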